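# Double Veronese cones with 28 nodes: a proof by counting tangent lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abban, Cheltsov, Park and Shramov proved that 28-nodal double Veronese cones correspond bijectively to smooth plane quartics. Both of their proofs rest on Prokhorov's classification of singular del Pezzo threefolds, which uses the minimal model program. We give a short proof by the classical geometry of plane curves. A single count of the tangent lines of the discriminant curve shows that there are at most 28 singular points. In the extremal case, the same count shows that they are all nodes and that the discriminant is dual to a smooth quartic.

## 1. Introduction

We work over $\mathbb C$. A *double Veronese cone* is a Fano threefold $V$ with terminal Gorenstein singularities such that $-K_V\sim 2H$ for a Cartier divisor $H$ with $H^3=1$. Equivalently, it is a hypersurface with terminal singularities of the form
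$$
V(a,b):\qquad w^2=v^3+a(s,t,u)\,v+b(s,t,u)
$$
in $\mathbb P(1,1,1,2,3)$, where $a$ and $b$ are forms of degrees 4 and 6 ([Sh]; see also [IP, Theorem 3.2.5] and [P2, §2]). This standard normal form is also the starting point of [ACPS].

The system $|H|$ defines the projection to the plane $\Pi$ with coordinates $(s:t:u)$. The singular fibres lie over the *discriminant curve*
$$
D=\{\Delta=0\}\subset\Pi,\qquad \Delta=4a^3+27b^2 .
$$
Since $\operatorname{Pic}V$ is torsion free [IP, Proposition 2.1.2], the class $H$, and hence the pair $(\Pi,D)$, depends only on $V$.

**Theorem.**

1. *Suppose that $V=V(a,b)$ has finitely many singular points, and at least 28 of them. Then it has exactly 28, they are all nodes, and $D$ is the dual curve of a smooth quartic $C(V)\subset\Pi^\vee$.*
2. *The map $V\mapsto C(V)$ is a bijection from isomorphism classes of 28-nodal double Veronese cones to isomorphism classes of smooth plane quartics.*

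Part 2 is the main theorem of Abban, Cheltsov, Park and Shramov [ACPS, Theorem 1.3]. They describe $C(V)$ both as the dual of $D$ and as the Hessian curve of a net of quadrics. We check in §6 that the two descriptions agree. We also deduce there their formula $\operatorname{Aut}V\cong\boldsymbol\mu_2\times\operatorname{Aut}C(V)$. We do not treat their applications to birational rigidity.

### Previous results

The relation between these threefolds and plane quartics appears in Dolgachev–Ortland [DO, §IX.6]. In particular, the theta divisor of a smooth quartic, modulo $\pm1$, is a 28-nodal sextic in $\mathbb P(1,1,1,2)$; see also [GZ].

Prokhorov [P1, Theorems 1.7 and 7.1, Remark 1.8] proved the bound 28. Using the minimal model program, he showed that a cone attaining it is the anticanonical model of $\mathbb P^3$ blown up at seven points. His recent paper [P2] studies singular double Veronese cones in general.

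The only proofs of the bijection known to me are the two in [ACPS]. Both use Prokhorov's classification, followed by an analysis of nets of quadrics through seven points, to show that $C(V)$ is a smooth quartic. The first proof then uses computer-assisted formulas for two contravariants, a case analysis of their intersections, and a comparison of $j$-functions. The second uses Cayley octads, theta characteristics, Cremona transformations and flops.

### What is new

The contribution is the proof. It needs no birational geometry of threefolds, no nets of quadrics, no $j$-functions and no computer calculation.

The main step is a direct proof of part 1 (§3), which replaces the classification. It also makes surjectivity almost immediate (§4), because we only need to exhibit 28 singular points and never have to examine their type. Injectivity follows by comparing two divisors of degree 24 (§5). No generality assumption is made on the quartic.

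Several ingredients are old. Bounding the number of singular points by a class formula is the method of Plücker and Salmon. The equation in §4 is, up to scaling, that of [ACPS, §5], and its coefficients are classical contravariants [Sa]. The argument in §5 is suggested by the classical fact that the quartic contravariant passes through the 24 cusps of the dual curve (see [FS]). Versions of the lemma in §2 appear in [ACPS, §5] and [P2, §3].

### Classical facts used

**(A) Duality** [Do, §1.2]. Let $X$ be an irreducible plane curve of degree $n\ge2$. The Gauss map $X\dashrightarrow X^\vee$ is birational and $X^{\vee\vee}=X$. In particular, $X^\vee$ is not a line. One has $\deg X^\vee\le n(n-1)$, with equality if and only if $X$ is smooth. A smooth branch $y=x^k+\cdots$ with $k\ge2$ is dual to a branch of multiplicity $k-1$, since its tangent lines have coordinates $(y',\,xy'-y)$.

**(B) Bitangents and flexes** [Do, §§1.1, 6.1]. For a smooth plane quartic $C$, there are 28 lines on which its equation restricts to a square. If $k_x\in\{2,3,4\}$ is the intersection multiplicity at $x$ of $C$ with its tangent line, then $\sum_{x\in C}(k_x-2)=24$.

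**(C) Local intersection numbers** [Fu, §12.4]. At an isolated intersection point of three surfaces in a smooth threefold, the intersection number is at least the product of the three multiplicities. It is strictly larger if the three tangent cones contain a common line.

We also use the two invariants of a binary quartic, recalled in §4.

## 2. The discriminant

Put $F=v^3+av+b$. The surface $B=\{F=0\}\subset\mathbb P(1,1,1,2)$ misses the vertex, so it lies in the smooth locus of this space. The projection $\pi\colon B\to\Pi$ is finite of degree 3.

The threefold $V=V(a,b)$ is smooth at its only point with $s=t=u=0$. Elsewhere it has the local equation $w^2=F$. So the singular points of $V$ correspond to those of $B$, and nodes correspond to nodes.

The singular points of $B$ lie on the scheme of multiple roots
$$
\Gamma=\{F=F_v=0\}=\{a=-3v^2,\ b=2v^3\}. \tag{1}
$$
A cubic has at most one multiple root, so $\pi$ maps $\Gamma$ bijectively onto $D$. In the following lemma, $D$ has the scheme structure defined by $\Delta$.

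**Lemma.** *Let $p\in\Gamma$ and $\xi=\pi(p)$. If $a(\xi)=0$, then $D$ is singular at $\xi$. If $a(\xi)\ne0$, then $B$ is smooth (respectively, has a node) at $p$ if and only if $D$ is a smooth curve (respectively, has a node) at $\xi$.*

*Proof.* If $a(\xi)=0$, then $b(\xi)=0$ too, and $\Delta$ vanishes to order at least 2.

Otherwise the cubic has a simple root over $\xi$, which extends to a holomorphic function $\rho$ near $\xi$. For a suitable holomorphic function $\delta$ we have
$$
F=(v-\rho)\big((v+\rho/2)^2-\delta\big),\qquad \Delta=-4(3\rho^2+a)^2\,\delta .
$$
The factors $v-\rho$ and $3\rho^2+a$ are units at $p$. So locally $B$ is $\{(v+\rho/2)^2=\delta\}$ and $D$ is $\{\delta=0\}$. ∎

## 3. Counting tangent lines: proof of part 1

Suppose that $B$ has $N$ singular points, where $28\le N<\infty$. Then $\Delta\not\equiv0$. Indeed, otherwise unique factorization gives $a=-3q^2$ and $b=2q^3$ for some form $q$, and $(v-q)^2$ divides $F$.

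Write $D=\sum m_iD_i$, with $D_i$ irreducible of degree $d_i$. Then
$$
\sum m_id_i=12,\qquad m_i\le2. \tag{2}
$$
To see the inequality, suppose that $h^3\mid\Delta$ with $h$ irreducible. Since $N$ is finite, the lemma gives $h\mid a$. Hence $h^2\mid b$, and $B$ is singular along the curve $v=h=0$, a contradiction.

Let $c_i=\deg D_i^\vee$, with $c_i=0$ if $D_i$ is a line. Put $c=\sum m_ic_i$.

### Step 1. The class formula

Let $\Gamma_i$ be the component of $\Gamma$ over $D_i$. The map $\Gamma_i\to D_i$ is bijective, hence birational. The cycle of $\Gamma$ is $\sum m_i\Gamma_i$, because $\Delta$ is the resultant of $F$ and $F_v$, that is, the determinant of multiplication by $F_v$ on $\mathcal O_\Pi[v]/(F)$.

On the affine cone over $\Gamma_i$ we have $F=F_v=0$. Euler's formula and the relation $dF=0$ therefore give
$$
sF_s+tF_t+uF_u=0,\qquad F_s\,ds+F_t\,dt+F_u\,du=0 .
$$
So the morphism
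$$
\gamma=(F_s:F_t:F_u)\colon\ \Gamma\setminus\operatorname{Sing}B\longrightarrow\Pi^\vee
$$
sends a general point $p\in\Gamma_i$ to the tangent line of $D_i$ at $\pi(p)$.

Let $G$ be a general linear combination of $F_s,F_t,F_u$. It has weighted degree 5, so it has $5d_i$ zeros on $\Gamma_i$, counted with multiplicity. The zeros outside $\operatorname{Sing}B$ form the preimage under $\gamma$ of a general line, so there are $c_i$ of them by (A). Summing with weights $m_i$ gives
$$
60=c+\sum_{p\in\operatorname{Sing}B} i_p, \tag{3}
$$
where $i_p$ is the intersection number at $p$ of the surfaces $F=0$, $F_v=0$ and $G=0$.

### Step 2. The local terms

Let $Q_p$ be the quadratic part of $F$ at a singular point $p$, in an affine chart, say $u=1$. In this chart $F_u=6F-sF_s-tF_t-2vF_v$. So the linear parts of $F_v$ and $G$ at $p$ are directional derivatives of $Q_p$. Fact (C) gives the following bounds.

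- Always $i_p\ge2$.
- If $Q_p$ is degenerate, then $i_p\ge3$. Indeed, either the multiplicities of $F,F_v,G$ are not $2,1,1$, or a line in the kernel of $Q_p$ lies on all three tangent cones.
- If $Q_p$ does not involve $v$, then $i_p\ge2\cdot2\cdot1=4$.
- If $Q_p=0$, then $i_p\ge3\cdot2\cdot2=12$.

Put $e=\sum_p(i_p-2)$, a sum of nonnegative terms. Then (3) becomes
$$
c+e=60-2N\le4. \tag{4}
$$
In particular, no $Q_p$ is zero.

### Step 3. At most $e$ of the curves $D_i$ are lines

Suppose that $D$ contains a line $L$, and choose coordinates with $L=\{s=0\}$. By unique factorization on $L$, there are forms $a_1,b_1$ and a quadratic form $q(t,u)$, possibly zero, such that
$$
a=-3q^2+sa_1,\qquad b=2q^3+sb_1 .
$$
Substituting gives
$$
F=(v-q)^2(v+2q)+s(a_1v+b_1), \tag{5}
$$
$$
\Delta/s=108\,q^3\,(b_1+qa_1)+s\,(27b_1^2-36q^2a_1^2+4sa_1^3). \tag{6}
$$

*We claim that $q$ and $b_1$ have a common zero on $L$.* Suppose not. Then $q\not\equiv0$, since the quintic $b_1$ has a zero on $L$. At a zero of $q$ of order $k$ on $L$, both expressions in parentheses in (6) are units. So $D$ has a smooth branch there that meets $L$ with multiplicity exactly $3k$. This branch lies on a nonlinear component of $D$. By (A), its dual branch has multiplicity $3k-1$ at the point $[L]\in\Pi^\vee$.

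The form $q$ has two simple zeros or one double zero. Hence the union of the duals of the nonlinear $D_i$ has multiplicity at least $\min(2+2,\,5)=4$ at $[L]$. By (4) this curve has degree at most 4, so it is a union of lines. This contradicts (A) and proves the claim.

Let $p$ be the point with $v=0$ over a common zero. The first term of (5) vanishes to order at least 3 at $p$, and both factors of the second term vanish at $p$. Thus $p\in\operatorname{Sing}B$, and the equation of $L$ divides $Q_p$.

Assign one such point $p$ to each line in $D$. Since $Q_p\neq0$, at most two lines are assigned to the same point. If one line is assigned to $p$, then $Q_p$ is degenerate and $i_p-2\ge1$. If two are, then $Q_p$ is proportional to the product of their equations, so it does not involve $v$, and $i_p-2\ge2$. So there are at most $e$ lines.

### Step 4. Conclusion

By (2) and Step 3, the lines contribute at most $2e$ to $\sum m_id_i$. For every other component we have $2\le c_i\le4$, and (A) applied to $D_i^\vee$ gives
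$$
d_i\le c_i(c_i-1)\le3c_i .
$$
Therefore
$$
12=\sum m_id_i\ \le\ 2e+3c\ \le\ 3(e+c)=3(60-2N)\ \le\ 12 .
$$
Equality holds throughout, so $N=28$, $e=0$ and $c=4$.

Since $e=0$, every $Q_p$ is nondegenerate, so every singular point is a node. Also $D$ contains no lines. Each component satisfies $d_i=c_i(c_i-1)=3c_i$, so $c_i=4$ and $d_i=12$. Hence $D$ is reduced and irreducible, and $C=D^\vee$ is a quartic whose dual has degree $12=4\cdot3$. By (A), $C$ is smooth. ∎

## 4. Surjectivity

Consider a binary quartic
$$
g=g_0X^4+4g_1X^3Y+6g_2X^2Y^2+4g_3XY^3+g_4Y^4 .
$$
The symmetric matrices that express $g$ as a quadratic form in $(X^2,2XY,Y^2)$ are exactly the matrices
$$
M_v=\begin{pmatrix}g_0&g_1&g_2+2v\\ g_1&g_2-v&g_3\\ g_2+2v&g_3&g_4\end{pmatrix},\qquad v\in\mathbb C .
$$
Expanding the determinant gives the resolvent cubic
$$
\det M_v=4v^3-Iv+J,\qquad I=g_0g_4-4g_1g_3+3g_2^2,\quad J=\det M_0 .
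$$
Here $I$ and $J$ are the classical $\mathrm{SL}_2$-invariants of $g$, and $I^3-27J^2$ vanishes exactly when $g$ has a multiple root.

Let $C=\{f=0\}\subset\Pi^\vee$ be a smooth quartic. For $x,y\in\mathbb C^3$, take $g=f(Xx+Yy)$. Then $I$ and $J$ are $\mathrm{SL}_2$-invariant polynomials in the $3\times2$ matrix $(x,y)$. By the first fundamental theorem for $\mathrm{SL}_2$ [We, Chapter II], they are polynomials in its $2\times2$ minors, that is, in $(s,t,u)=x\times y$. Their degrees in $(s,t,u)$ are 4 and 6. Put
$$
a_f=-I/4,\qquad b_f=J/4,\qquad V_f=V(a_f,b_f).
$$
Then $F=\frac14\det M_v$ and $\Delta=-\frac1{16}(I^3-27J^2)$.

*The singular set of $V_f$ is finite.* The form $\Delta$ vanishes exactly at the tangent lines of $C$. These form the irreducible curve $C^\vee$, whose degree is $12=\deg\Delta$. So $D=C^\vee$ is reduced, and $\operatorname{Sing}B$ is finite by the lemma.

*There are at least 28 singular points.* In the chart $u=1$ we can take $x=(1,0,-s)$ and $y=(0,1,-t)$. The entries of $M_v$ are then polynomials in $s,t,v$. The other two charts are similar. On each of the 28 lines in (B), the quartic $g$ is the square of a quadratic form, so some $M_v$ has rank one. All $2\times2$ minors vanish at this point, hence so do $\det M_v$ and its first derivatives. This gives a singular point of $B$ over each of 28 distinct points of $\Pi$.

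By part 1, $V_f$ has exactly 28 singular points, all nodes. So it is a 28-nodal double Veronese cone, and $C(V_f)=C^{\vee\vee}=C$. ∎

## 5. Injectivity

Smooth plane quartics are canonically embedded, so isomorphic ones are projectively equivalent. After a linear change of $(s,t,u)$, it is therefore enough to prove the following.

**Proposition.** *If two 28-nodal cones $V(a,b)$ and $V(a',b')$ have the same discriminant curve $D$, then $(a',b')=(\lambda^4a,\lambda^6b)$ for some $\lambda\ne0$. In particular, $(v,w)\mapsto(\lambda^2v,\lambda^3w)$ is an isomorphism between them.*

*Proof.* Let $C=D^\vee$, and let $\nu\colon C\to D$ be the Gauss map. Since $C$ is smooth and $\Gamma\to D$ is finite and birational, $\nu$ lifts to a morphism $C\to\Gamma$. The pullback of $v$ is a section $r$ of the line bundle $\nu^*\mathcal O(2)$, which has degree 24. By (1),
$$
\nu^*a=-3r^2,\qquad \nu^*b=2r^3. \tag{7}
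$$
No nonzero form of degree less than 12 vanishes on $D$, and $(a,b)\ne(0,0)$. So $r\ne0$.

Let $x\in C$ be a flex, so that $k_x\in\{3,4\}$. By (A), the corresponding branch of $D$ has multiplicity $k_x-1\ge2$. Thus $\nu(x)$ is neither a smooth point nor a node of $D$. Since $B$ has only nodes, the lemma forces $a(\nu(x))=0$. Hence
$$
2\operatorname{ord}_x r=\operatorname{ord}_x\nu^*a\ \ge\ k_x-1 .
$$
For both values of $k_x$, this gives $\operatorname{ord}_xr\ge k_x-2$. By (B), these zeros already account for the full degree 24. Therefore
$$
\operatorname{div}r=\sum_{x\in C}(k_x-2)\,x ,
$$
and this divisor depends only on $C$.

The section $r'$ attached to $(a',b')$ is thus $\lambda^2r$ for some $\lambda\neq0$. By (7), the forms $a'-\lambda^4a$ and $b'-\lambda^6b$ vanish on $D$. Their degrees are less than 12, so they are zero. ∎

This completes the proof of the theorem.

## 6. Two complements

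Let $V=V(a,b)$ be 28-nodal, and let $C=C(V)$.

### Agreement with the Hessian curve

In [ACPS] the quartic is first introduced by choosing a small resolution $\phi\colon\widehat{\mathbb P}^3\to V$, where $\sigma\colon\widehat{\mathbb P}^3\to\mathbb P^3$ is the blow-up of seven points. One then takes the Hessian curve of the net of quadrics through these points. This is the quartic defined by the determinant of the net, and it parametrizes the singular quadrics. We check that every such choice gives $C$.

Let $E$ be the sum of the seven exceptional divisors. Comparing canonical classes gives $\phi^*H\sim\sigma^*\mathcal O(2)-E$, which identifies the net with $|H|=\Pi^\vee$. Let $L\subset\Pi$ be a line missing the images of the nodes. Let $S\in|H|$ be the surface over $L$, and let $Z$ be the corresponding quadric. Then $S\cong\phi^*S=\sigma^*Z-E$. The surface $S$ is irreducible, so $Z$ is smooth at the seven points, and $S$ is its blow-up there. Hence $Z$ is singular if and only if $S$ is.

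Take coordinates with $L=\{s=0\}$. Then $S$ is singular exactly when $F=F_v=F_t=F_u=0$ at some point over $L$. This says that $[L]$ lies in the image of $\gamma$, which is a dense subset of $C$. So the determinant of the net is a nonzero quartic form vanishing on $C$, and the Hessian curve is $C$.

### Automorphisms

**Corollary** ([ACPS, Theorem 1.4]). *One has $\operatorname{Aut}V\cong\boldsymbol\mu_2\times\operatorname{Aut}C$, where $\boldsymbol\mu_2$ is generated by $w\mapsto-w$.*

*Proof.* By the theorem we may assume that $V=V_f$. An automorphism of $V$ lifts to the graded ring
$$
\bigoplus_n H^0(V,nH)=\mathbb C[s,t,u,v,w]/(w^2-F),
$$
uniquely up to weighted rescaling. The equation has no term linear in $w$ and no term in $v^2$. So the lift multiplies $v$ and $w$ by $\lambda^2$ and $\lambda^3$ for a unique $\lambda\neq0$. Rescaling to $\lambda=1$ identifies $\operatorname{Aut}V$ with
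$$
\mathcal A=\{A\in\mathrm{GL}_3 : a\circ A=a,\ b\circ A=b\},
$$
and the involution $w\mapsto-w$ becomes $A=-1$.

Both $a$ and $b$ are nonzero by (7), so the kernel of $\mathcal A\to\mathrm{PGL}_3$ is $\{\pm1\}$. If $A\in\mathrm{GL}_3$ preserves $D$, the proposition applied to $(a\circ A,\,b\circ A)$ shows that a scalar multiple of $A$ lies in $\mathcal A$. So the image is the stabilizer of $D$, which is isomorphic to $\operatorname{Aut}C$.

It remains to split this central extension. Given $A\in\mathcal A$, let $T$ be its inverse transpose and put $\tau=\det T$. Then $T$ preserves $C$, so $f\circ T=\mu f$ for some $\mu$. The identity $Tx\times Ty=\tau A(x\times y)$ gives
$$
a_{f\circ T}=\tau^4a_f,\qquad b_{f\circ T}=\tau^6b_f .
$$
Since $a_f$ and $b_f$ have degrees 2 and 3 in $f$, we get $\mu^2=\tau^4$ and $\mu^3=\tau^6$. Thus $\mu=\tau^2$.

The discriminant of a ternary quartic is an $\mathrm{SL}_3$-invariant of degree 27 that is nonzero on smooth quartics [GKZ, Chapter 13]. Under $f\mapsto f\circ T$ it is therefore multiplied by $\tau^{27\cdot4/3}=\tau^{36}$. Hence $\tau^{54}=\mu^{27}=\tau^{36}$, so $\tau^{18}=1$. Consequently $A\mapsto(\det A)^9$ is a homomorphism $\mathcal A\to\{\pm1\}$ that sends $-1$ to $-1$. This gives the direct product. ∎
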